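\documentclass[12pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsthm,amsmath,amssymb,mathtools}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\DeclareMathOperator{\rk}{rk}
\def\bs{\boldsymbol}
\def\t{^{\top}}
\def\ve{\varepsilon}
\def\R{\mathbb{R}}
\def\K{\mathbb{K}}

\begin{document}

\title{\textbf{Identification of the Discount Factor, Beliefs, and Payoffs in Dynamic Discrete Choice Models without Rational Expectations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that choice probabilities alone can separate time preference, beliefs, and payoffs in stationary dynamic discrete choice models. Suppose that the agent regards three exogenous state variables as independent, that they enter payoffs additively, and that their supports are large enough. With logit, nested logit, or probit shocks, the discount factor, the three subjective transition matrices, and the normalized payoff function are globally point identified at almost every parameter value. Beliefs need bear no relation to the true law of motion. With two such variables, the discount factor is never identified. When beliefs about the consequences of actions are also unknown, we obtain the exact identified set, which a support restriction reduces to a point. We also identify beliefs that allow dependence among the state variables. The results follow from the algebraic independence of the entries of the value function, which turns global identification into a comparison between a rank and a parameter count.
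\end{abstract}

\section{Introduction}

Empirical studies of dynamic discrete choice nearly always assume that agents know how the state variables evolve. The researcher can then replace beliefs with observed transition frequencies. The assumption is maintained largely because choices are thought unable to separate beliefs from preferences \citep{rust94,magnac02,manski04}. It matters especially for the discount factor, which affects behavior only through its product with beliefs. An agent who reacts little to a persistent change may be impatient, or may not expect the change to last. In Example \ref{ex:entry}, a firm with discount factor $0.95$ that underrates the persistence of two state variables by ten percent is indistinguishable from a firm with correct beliefs and discount factor $0.77$. This paper shows that a third state variable tells the two apart.

Our starting point is \citet{hao26}. They show that shape restrictions on payoffs, including zero cross-differences, confine the discount factor to the roots of polynomials. The coefficients of these polynomials involve the agent's transition matrices, which they take from the data. We use the same kind of payoff restriction but treat these matrices as unknown. The problem then has hundreds of unknowns in place of one, and counting roots no longer helps.

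We have three main results. First, suppose that the agent regards $d\ge3$ exogenous state variables, which we call shifters, as independent, and that each term of the payoff omits at least two of them. Suppose also that the law of motion of the endogenous state is known, as it is when that state is the lagged action. Under a condition on support sizes, the choice probabilities then point identify the discount factor, the subjective transition matrix of every shifter, and the normalized payoff function (Proposition \ref{prop:main}). This holds for all nonsingular subjective transition matrices and almost all discount factors and payoffs. No data on transitions are used, so rational expectations becomes a testable hypothesis. The payoff restriction is sharp: if one unrestricted term omits only one shifter, identification fails at every parameter value (Proposition \ref{prop:fail}).

Second, we let the beliefs about the endogenous state be unknown as well, so that no subjective probability is known. With larger supports, the beliefs about the shifters and the normalized payoffs remain point identified, and exactly one ambiguity is left (Proposition \ref{prop:all}). A lower discount factor cannot be distinguished from a belief that the endogenous state may be redrawn at random. This gives a sharp positive lower bound on the discount factor. All primitives are point identified if each value of the endogenous state is considered unreachable from some state under some action.

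Third, independence can be replaced by other structure. We treat unrestricted beliefs about the shifters when the endogenous state takes many values, and beliefs that form a sparse network with an unknown graph when there are many shifters (Propositions \ref{prop:free} and \ref{prop:local}).

The common mechanism is that option values are not additive even when payoffs are. Interactions among the shifters in today's choices must therefore come from the agent's forecast of interactions in tomorrow's value function. We show that the entries of the value function satisfy no polynomial relation, although they depend on few parameters. This leaves no room for two substantially different forecasting rules to agree on them.

\subsection{Related literature}

\citet{rust94} and \citet{magnac02} establish that the model is not identified without restrictions. \citet{abbring20} recover the discount factor, up to a discrete set, from exclusion restrictions. \citet{komarova18} use payoffs that are linear in parameters, \citet{hao26} use shape restrictions, and \citet{liu26} use variation in choice probabilities over time. All four equate the agent's transition probabilities with those in the data. \citet{rawat26} survey the area.

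The closest work on beliefs is \citet{an21}, who express subjective transition probabilities in closed form in terms of choice probabilities. Their main results take the discount factor and part of the beliefs as known. In the infinite-horizon case they use variation in an additional state variable about which beliefs are known. Our Proposition \ref{prop:free} is in a similar spirit. By contrast, Proposition \ref{prop:all} needs no known belief, and all our results leave the discount factor unknown. \citet{am20} allow biased beliefs in dynamic games and identify payoffs by assuming that beliefs are correct at some states. In inverse reinforcement learning, \citet{reddy18} infer the agent's model of the dynamics given the rewards, and \citet{herman16} propose an algorithm that estimates both. We know of no earlier result that jointly identifies the discount factor, beliefs, and payoffs from the choice probabilities of one stationary environment.

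Several ideas in the proofs come from other fields. Large generic three-way arrays are known to have no nontrivial symmetries \citep{popov87}, and three-way structure also identifies finite mixtures \citep{allman09,ks09}. Such results do not apply directly here, because value functions form a null set of arrays. The use of algebraically independent coordinates is familiar from rigidity theory \citep{connelly05}, and the comparison of ranks with dimensions from low-rank matrix recovery \citep{eldar12}. \citet{fefferman94} uses the complex singularities of a sigmoid to identify neural networks. The equivalence between discounting and random resetting is also known \citep[e.g.,][]{rathnam23}. What is new in Proposition \ref{prop:all} is that there is no other equivalence.

Section \ref{sec:model} sets up the model and derives a general rank condition. Sections \ref{sec:indep} and \ref{sec:dep} treat independent and dependent shifters, Section \ref{sec:examples} gives two examples, and Section \ref{sec:conclusion} concludes. All proofs are in the Appendix.

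\section{Identification under Subjective Beliefs}\label{sec:model}

We write $\bs I$ for an identity matrix, $\bs 1$ for a vector of ones, $\otimes$ for the Kronecker product, and $\rk$ for rank. The space $\R^n/\bs1$ consists of $n$-vectors modulo constants. A prime always refers to an alternative structure.

\subsection{Model and basic assumptions}

An infinitely lived agent observes a state $x$ with $J$ possible values and a vector of shocks $\bs\ve$. She chooses an action $k\in\{1,\ldots,K\}$, $K\ge2$, and receives $u_k(x)+\ve_k$. The shocks are i.i.d.\ over time and independent of the states. Their distribution is known and has a positive density and a finite mean. The agent has discount factor $\beta\in[0,1)$ and believes that under action $k$ the state moves according to the $J\times J$ stochastic matrix $\bs F_k$. The true law of motion is unrestricted, provided that the researcher observes the conditional choice probabilities (CCPs) at every state.

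Let $\bs U$ stack the payoff vectors $\bs u_1,\ldots,\bs u_K$, and call $(\beta,\{\bs F_k\},\bs U)$ a \emph{structure}. With $\mathcal S(\bs v)\coloneqq E\max_k(v_k+\ve_k)$, the value function $\bs V$ is the unique solution of
\begin{equation}\label{eq:bellman}
V(x)=\mathcal S\big(v_1(x),\ldots,v_K(x)\big),\qquad \bs v_k=\bs u_k+\beta\bs F_k\bs V .
\end{equation}
Two structures are \emph{equivalent} if they generate the same CCPs. By Proposition 1 of \citet{hotz93}, this happens exactly when $\bs v_k'-\bs v_k$ does not depend on $k$. Since $\mathcal S(\bs v+c\bs1)=\mathcal S(\bs v)+c$, equivalence holds if and only if some vector $\bs V'$ satisfies
\begin{equation}\label{eq:equiv}
(\bs I-\beta\bs F_k)\bs V-\bs u_k=(\bs I-\beta'\bs F_k')\bs V'-\bs u_k',\qquad k=1,\ldots,K.
\end{equation}
Indeed, \eqref{eq:equiv} says that $\bs u_k'+\beta'\bs F_k'\bs V'=\bs v_k+\bs V'-\bs V$, so any such $\bs V'$ solves \eqref{eq:bellman} for the alternative structure.

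Our first assumption concerns the shocks. Let $S(t)\coloneqq E\max(t+\ve_1,\ve_K)$.

\begin{assumption}\label{as:shock}
$\mathcal S$ is real analytic. For any distinct positive numbers $a_1,\ldots,a_J$, no nonzero polynomial vanishes at $(S(a_1t),\ldots,S(a_Jt))$ for all $t\in\R$.
\end{assumption}

\begin{lemma}\label{lem:shock}
Assumption \ref{as:shock} holds in the logit, nested logit, and multinomial probit models.
\end{lemma}

The second assumption specifies the set of payoffs to which ``almost every'' refers.

\begin{assumption}\label{as:rich}
The true payoff lies in a linear subspace $\mathcal U\subset\R^{JK}$ that contains (a) for each $k<K$, the payoff equal to one under action $k$ and zero otherwise, and (b) a payoff that takes $J$ distinct values under action $1$ and is zero otherwise.
\end{assumption}

Assumption \ref{as:rich} permits additive separability and the normalization $\bs u_K=\bs0$. The dimension of $\mathcal U$ may be as small as $K$.

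Fix the true beliefs. Let $\K_0$ be the countable field generated by the entries of $\bs F_1,\ldots,\bs F_K$ and of a basis of $\mathcal U$, and let $\K\coloneqq\K_0(\beta)$. We call $(\beta,\bs U)\in(0,1)\times\mathcal U$ \emph{regular} if the entries of $\bs V$ are algebraically independent over $\K$, that is, if no nonzero polynomial with coefficients in $\K$ vanishes at $\bs V$.

\begin{lemma}\label{lem:regular}
Suppose Assumptions \ref{as:shock} and \ref{as:rich} hold. For any beliefs $\{\bs F_k\}$, Lebesgue almost every $(\beta,\bs U)\in(0,1)\times\mathcal U$ is regular.
\end{lemma}

We maintain Assumptions \ref{as:shock} and \ref{as:rich} from now on. Regularity is required only of the true structure, and never of the alternatives to it.

\subsection{A rank condition for equivalence}

For a list of numbers or matrices, let $\tau(\cdot)$ be the transcendence degree over $\K$ of the field generated by their entries. It counts free parameters: if all the entries are rational functions, with coefficients in $\K$, of $q$ numbers, then $\tau\le q$.

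Payoffs can often be differenced out. Let $\mathcal W\subset\R^J$ be a subspace with a rational basis that every $\bs F_k$ and $\bs F_k'$ maps into itself. The choice $\mathcal W=\{\bs0\}$ is always available. A bar denotes the vector or linear map induced on $\R^J/\mathcal W$, written in a rational basis. Let $\bs G$ stack the matrices $\bs G_k\coloneqq(\bs I-\beta\overline{\bs F}_k)(\bs I-\beta\overline{\bs F}_K)^{-1}$ for $k<K$.

In our applications $x=(y,\bs z)$, where $y\in\{1,\ldots,L\}$ is an endogenous state, $\bs z$ is a vector of shifters, and beliefs take the form
\begin{equation}\label{eq:PQ}
\bs F_k=\bs P_k\otimes\bs Q
\end{equation}
for stochastic matrices $\bs P_k$ and $\bs Q$. Let $\bs C$ stack $\bs P_k-\bs P_K$ for $k<K$, and define $m\coloneqq\rk(\bs C)\le L-1$. We have $m\ge1$ whenever the agent thinks that her action affects the future. If $y$ is the lagged action, then $m=K-1$.

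\begin{proposition}\label{prop:rank}
Suppose $(\beta,\bs U)$ is regular and $(\beta',\{\bs F'_k\},\bs U')$ is an equivalent structure. (a) We have
\[
\rk(\bs G-\bs G')\le\tau\big(\beta'\overline{\bs F}_1',\ldots,\beta'\overline{\bs F}_K',\overline{\bs U}-\overline{\bs U}'\big).
\]
(b) Suppose both structures satisfy \eqref{eq:PQ} with the same $\{\bs P_k\}$, and $\mathcal W=\R^L\otimes\mathcal W_z$, where $\bs Q$ and $\bs Q'$ map $\mathcal W_z$ into itself. Then
\begin{equation}\label{eq:rank}
m\cdot\rk\big(\beta\overline{\bs Q}-\beta'\overline{\bs Q}'\big)\le\tau\big(\beta'\overline{\bs Q}',\overline{\bs U}-\overline{\bs U}'\big).
\end{equation}
\end{proposition}

The value function does not appear in these inequalities. To establish global identification, it is therefore enough to show that distinct beliefs differ by a matrix whose rank exceeds the number of free parameters.

\section{Identification with Independent Shifters}\label{sec:indep}

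Let $\bs z=(z_1,\ldots,z_d)$, where $z_i$ takes $n_i\ge2$ values. A shifter may itself be a vector, with arbitrary dependence and payoff interactions among its components. Define
\[
\nu_i\coloneqq n_i-1,\qquad \nu_+\coloneqq\sum_{i=1}^d\nu_i,\qquad g\coloneqq\min_i\prod_{j\ne i}\nu_j .
\]

\subsection{Identification of $\beta$ and beliefs by zero cross-differences}

The next assumption defines the structures that the researcher admits. We take $\mathcal U$ to consist of payoffs that satisfy part (b).

\begin{assumption}\label{as:indep}
$d\ge3$. (a) Beliefs satisfy \eqref{eq:PQ} with $\bs Q=\bs Q_1\otimes\cdots\otimes\bs Q_d$, where $\bs Q_i$ is an $n_i\times n_i$ stochastic matrix. (b) For every $k$ and $y$, $u_k(y,\cdot)$ is a sum of functions, each of which omits at least two shifters.
\end{assumption}

For $d=3$, part (b) says that $u_k(y,\bs z)=\sum_iu_{ki}(y,z_i)$ for unknown functions $u_{ki}$. This is the zero cross-difference restriction of \citet{hao26}, applied to each pair of shifters. For larger $d$, interactions of order up to $d-2$ are allowed. Part (a) concerns the agent's view of the shifters, which may in fact be correlated.

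\begin{proposition}\label{prop:main}
Suppose Assumption \ref{as:indep} holds, $\bs Q_1,\ldots,\bs Q_d$ are nonsingular, and
\begin{equation}\label{eq:size}
mg\ge2\nu_+ .
\end{equation}
Let $(\beta,\bs U)$ be regular. Then every equivalent structure that satisfies Assumption \ref{as:indep} with the same $\{\bs P_k\}$ has
\[
\beta'=\beta\qquad\text{and}\qquad\bs Q_i'=\bs Q_i,\quad i=1,\ldots,d.
\]
If also $\bs u_K'=\bs u_K$, then $\bs U'=\bs U$.
\end{proposition}

\textit{Proof sketch.} Differencing in every shifter removes the payoffs and leaves a Kronecker product of $d$ matrices. Changing its factors by matrices of rank $r$ uses fewer than $2r\nu_+$ parameters, but changes the product by a matrix of rank at least $rg$. By \eqref{eq:rank}, the factors are identified up to scale. Differencing in every shifter except $z_i$ also removes the payoffs, and shows that $\bs Q_i'$ is proportional to $\bs Q_i$. Since rows sum to one, the two are equal, and $\beta$ is the remaining scale factor.

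The discount factor and beliefs are identified without a payoff normalization. Consequently, any payoff contrast or counterfactual that is identified when they are known remains identified when they are not. Identification also holds to first order.

\begin{corollary}\label{cor:jac}
Suppose Assumption \ref{as:indep} and \eqref{eq:size} hold, $\{\bs P_k\}$ is known, and $\bs u_K=\bs0$ on $\mathcal U$. Let $\beta$ range over $(0,1)$, each $\bs Q_i$ over the positive stochastic matrices, and $\bs U$ over $\mathcal U$. The Jacobian of the CCPs with respect to these parameters has full column rank on an open set whose complement is null.
\end{corollary}

On this set the Fisher information of the choice likelihood is nonsingular whenever every state is sampled with positive probability. This is the rank condition for standard likelihood inference, including a test that $\bs Q$ equals the true transition matrix.

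\subsection{Necessity of the restrictions}

\begin{proposition}\label{prop:fail}
Let $d\ge1$, take any structure whose beliefs satisfy Assumption \ref{as:indep}(a), and fix $i$.

(a) For every $\beta'\in(\beta,1)$, there is an equivalent structure with discount factor $\beta'$ that satisfies Assumption \ref{as:indep}(a) with the same $\{\bs P_k\}$, has $\bs u_K'=\bs u_K$, and in which no $\bs u_k'-\bs u_k$ depends on $z_i$.

(b) If $\bs Q_i$ has positive entries and $\nu_i>L\prod_{j\neq i}n_j$, then $\bs Q_i$ is not identified even when all other primitives are known.
\end{proposition}

By part (a), $\beta$ is never identified if the payoff includes an unrestricted term that omits only one shifter. With additive payoffs, three shifters are thus both necessary and sufficient. Part (b) shows that some condition on support sizes is needed. When $m=L-1\ge1$, the necessary condition in (b) and the sufficient condition \eqref{eq:size} differ by a factor that depends only on $d$.

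\subsection{Identification when no belief is known}

When $y$ is mileage, health, or productivity, the agent may also misjudge how her actions affect it. We now treat $\{\bs P_k\}$ as unknown. We assume $m=L-1$, which says that actions affect the expectation of every nonconstant function of $y$ at some state.

\begin{proposition}\label{prop:all}
Suppose Assumption \ref{as:indep} holds, $m=L-1\ge1$, each $\bs Q_i$ has $n_i\ge3$ distinct nonzero eigenvalues, and
\begin{equation}\label{eq:size2}
g>4m+10\nu_+ .
\end{equation}
Let $(\beta,\bs U)$ be regular. Then every equivalent structure that satisfies Assumption \ref{as:indep} has $\bs Q_i'=\bs Q_i$ for all $i$ and, for some $\bs\mu\in\R^L$,
\begin{equation}\label{eq:reset}
\beta'\bs P_k'=\beta\bs P_k+\bs1\bs\mu\t,\qquad k=1,\ldots,K.
\end{equation}
If also $\bs u_K'=\bs u_K$, then $\bs U'=\bs U$. Conversely, any $\beta'\in[0,1)$ and stochastic matrices $\{\bs P_k'\}$ that satisfy \eqref{eq:reset} form an equivalent structure together with $\bs Q$ and $\bs U$.
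\end{proposition}

\textit{Proof sketch.} Eliminating $\bs V'$ from \eqref{eq:equiv} gives a linear equation in the cross-differences of $\bs V$ whose matrix is a sum of three Kronecker products. Regularity bounds its rank. Off-diagonal submatrices then show that the differenced $\bs Q_i'$ and $\bs Q_i$ have the same eigenvectors, and the diagonal entries show that their eigenvalues are proportional. The scales are fixed as in Proposition \ref{prop:main}.

Define $\alpha\coloneqq\sum_{\tilde y}\min_{k,y}P_k(y,\tilde y)$. This is the largest probability with which $y$ can be viewed as redrawn independently of the state and action. Since $m\ge1$, we have $\alpha<1$.

\begin{corollary}\label{cor:set}
Under the conditions of Proposition \ref{prop:all}, the identified set of $\beta$ is $[\beta(1-\alpha),1)$. If $\alpha=0$ and the researcher imposes this restriction, then $\beta$ and all subjective transition probabilities are point identified.
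\end{corollary}

The restriction $\alpha=0$ says that each value of $y$ is considered unreachable from some state under some action. The researcher need not know which state or which action.

\section{Identification with Dependent Shifters}\label{sec:dep}

This section keeps \eqref{eq:PQ} with known $\{\bs P_k\}$ and drops Assumption \ref{as:indep}. If the endogenous state is rich, $\bs Q$ needs no restriction at all.

\begin{proposition}\label{prop:free}
Suppose $\bs z$ takes $n\ge2$ values, $m\ge(K+2)(n-1)$, and the researcher admits every stochastic matrix $\bs Q$ and every payoff of the form $u_k(y,\bs z)=a_k(y)+b_k(\bs z)$. If the true payoff has this form and $(\beta,\bs U)$ is regular, then $(\beta',\bs Q')$ is in the identified set if and only if $\beta'\bs Q'=\beta\bs Q+\bs1\bs\mu\t$ for some $\bs\mu\in\R^n$.
\end{proposition}

As in Corollary \ref{cor:set}, $\beta$ and $\bs Q$ are point identified if each column of $\bs Q$ is known to contain a zero.

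If the endogenous state is not rich, sparsity can take the place of independence. Let each of $d$ shifters take $n\ge2$ values, and let $\tilde{\bs z}$ denote next period's value. Call $\bs Q$ \emph{$s$-local} if
\[
Q(\bs z,\tilde{\bs z})=\prod_{l=1}^df_l(\bs z_{N_l},\tilde{\bs z}_{N_l})
\]
for some functions $f_l$ and some sets $N_l$ of at most $s$ shifters. This covers Bayesian networks in which each shifter depends on its own lag and on current or lagged values of $s-1$ others. A \emph{slice} of $\bs Q$ is an $n\times n$ submatrix in which $(z_i,\tilde z_i)$ varies for one $i$ and all other coordinates are fixed.

\begin{proposition}\label{prop:local}
Suppose $\bs Q$ is $s$-local, all its slices are nonsingular, and
\[
m\,n^{d/(2s^2)-1}>2\big(1+dn^{2s}+\dim\mathcal U\big).
\]
Let $(\beta,\bs U)$ be regular. Then every equivalent structure with the same $\{\bs P_k\}$, an $s$-local $\bs Q'$, and $\bs U'\in\mathcal U$ has $\beta'=\beta$ and $\bs Q'=\bs Q$.
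\end{proposition}

The sets $N_l$ may differ between the two structures, so the graph need not be known. The size condition is conservative. It holds for all large $d$ if $m\ge1$ and $\dim\mathcal U$ grows polynomially in $d$.

\section{Examples}\label{sec:examples}

\begin{example}[Dynamic entry]\label{ex:entry}
A firm is active ($k=1$) or inactive ($k=2$), $y$ is its lagged action, and the shocks are logit. An active firm earns $\pi(\bs z)=\sum_i\pi_i(z_i)$ and pays an entry cost $\kappa$ if $y=2$. An inactive firm earns zero. Let $p_k(y,\bs z)$ be the CCPs, and define the observable functions
\[
\eta(\bs z)\coloneqq\log\frac{p_1(1,\bs z)}{p_2(1,\bs z)},\qquad \phi(\bs z)\coloneqq\log\frac{p_2(2,\bs z)}{p_2(1,\bs z)} .
\]
Here $\phi(\bs z)=V(1,\bs z)-V(2,\bs z)$ is the value of incumbency, and $\bs\eta=\bs\pi+\beta\bs Q\bs\phi$.

Suppose first that $d=2$ and $\bs Q_i=t\bs Q_i^0+(1-t)\bs1\bs\mu_i\t$, where $\bs Q^0=\bs Q_1^0\otimes\bs Q_2^0$ is the true transition matrix and $\bs\mu_i$ is a probability vector. Then $\bs\eta-\beta t^2\bs Q^0\bs\phi$ is additive. A researcher who assumes rational expectations finds that every cross-difference restriction holds exactly at the discount factor $\beta t^2$. For $\beta=0.95$ and $t=0.9$, this is about $0.77$.

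With more shifters, Proposition \ref{prop:main} identifies $(\beta,\bs Q,\pi,\kappa)$. Since $m=1$, condition \eqref{eq:size} holds for three shifters with seven values each, four shifters with four values each, or six shifters with three values each. Some null set of payoffs must be excluded: if $\kappa=0$, then $\bs\phi=\bs0$ and the firm's problem is static.
\end{example}

\begin{example}[Engine replacement]
In the model of \citet{rust87}, $y$ is mileage. Suppose that the matrix $\bs P_1$ for keeping the engine is upper triangular with a positive diagonal, and that the matrix $\bs P_2$ for replacing it has identical rows whose last entry is zero. If $\bs C\bs h=\bs0$, then $\bs P_1\bs h$ is constant, and hence so is $\bs h$. Thus $m=L-1$, and clearly $\alpha=0$. With $L=90$ and four cost shifters of ten values each, \eqref{eq:size2} reads $729>716$. If the remaining conditions of Proposition \ref{prop:all} hold, replacement decisions reveal the manager's discount factor, her forecasts of costs, and her beliefs about how quickly mileage accumulates.
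\end{example}

\section{Conclusion}\label{sec:conclusion}

The discount factor can be identified without rational expectations. Restrictions that are already common in applied work, namely additive payoffs and independently evolving shifters, identify it together with beliefs and payoffs once there are three shifters with large enough supports. When no belief is known, the only remaining ambiguity is between impatience and an expected reset of the endogenous state.

We have assumed a finite state space, a known shock distribution, and beliefs that do not change over time. The identifying information lies in higher-order interactions in the CCPs, which may be small. How precisely these interactions determine beliefs in samples of realistic size remains to be studied.

\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:shock}}

In the logit and nested logit models, $\mathcal S$ is a composition of exponentials and logarithms of positive functions. In the probit model, it is the convolution of a Lipschitz function with a nondegenerate normal density. It is analytic in each case.

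We use the following theorem \citep{ostrowski46,kolchin68}. Let $\mathbb F\supset\mathbb C$ be a field of meromorphic germs at $0$ that is closed under differentiation. If germs $f_1,\ldots,f_J$ have derivatives in $\mathbb F$ and are algebraically dependent over $\mathbb F$, then $\sum_jc_jf_j\in\mathbb F$ for some nonzero $\bs c\in\mathbb C^J$. Order $a_1<\cdots<a_J$.

\emph{Logit and nested logit.} Up to an additive constant, $S(t)=\sigma\log(1+e^{t/\sigma})$ for some $\sigma>0$. After rescaling $t$, it suffices to consider $f_j(t)=\log(1+e^{a_jt})$. Let $\mathbb F$ consist of the functions meromorphic on all of $\mathbb C$. If $j$ is the largest index with $c_j\neq0$, the derivative of $\sum_lc_lf_l$ has residue $c_j$ at $\mathrm i\pi/a_j$. The derivative of an element of $\mathbb F$ has no nonzero residue. Hence the $f_j$ are algebraically independent.

\emph{Probit.} Let $\ve_1-\ve_K\sim N(\delta,\sigma^2)$, let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and put $\zeta_j(t)=(a_jt+\delta)/\sigma$. Then
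\[
S(a_jt)=E\ve_K+\sigma\big[\zeta_j\Phi(\zeta_j)+\varphi(\zeta_j)\big].
\]
The polynomials $q_j\coloneqq(\zeta_j(0)^2-\zeta_j^2)/2$ are distinct, are quadratic, and vanish at $0$. Let $\mathbb F=\mathbb C(t,e^{q_1},\ldots,e^{q_J})$. It suffices to show that the functions $f_j=\Phi(\zeta_j)$ are algebraically independent over $\mathbb F$.

Let $b_1,\ldots,b_r$ be a basis of the additive group generated by the $q_j$. Exponentials of distinct polynomials that vanish at $0$ are linearly independent over $\mathbb C(t)$, so $e^{b_1},\ldots,e^{b_r}$ are algebraically independent over $\mathbb C(t)$. Each element of $\mathbb F$ therefore has a formal iterated Laurent expansion in $e^{b_1},\ldots,e^{b_r}$ with coefficients in $\mathbb C(t)$, and differentiation acts term by term. Suppose $\sum_lc_lf_l\in\mathbb F$ with $c_j\ne0$, and let $R\in\mathbb C(t)$ be the coefficient of $e^{q_j}$ in its expansion. Then $dR/dt+R\,dq_j/dt$ is a nonzero constant. But this expression has a pole if $R$ has one, has positive degree if $R$ is a nonzero polynomial, and vanishes if $R=0$. This is a contradiction. \qed

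\subsection{Proof of Lemma \ref{lem:regular}}

For $|\beta|<1$, \eqref{eq:bellman} defines a contraction in the sup norm whose derivative in $\bs V$ has norm at most $|\beta|$. By the analytic implicit function theorem, $\bs V(\beta,\bs U)$ is analytic on $(-1,1)\times\mathcal U$.

Let $\Pi$ be a nonzero polynomial in $1+J$ variables with coefficients in $\K_0$. Suppose that $\Pi(\beta,\bs V(\beta,\bs U))$ vanishes identically. After dividing by a power of the first variable, we may assume that $\Pi(0,\cdot)$ is a nonzero polynomial. At $\beta=0$ we have $V(x)=\mathcal S(u_1(x),\ldots,u_K(x))$. By Assumption \ref{as:rich}, there is a vector $\bs a$ with distinct positive entries such that $\mathcal U$ contains, for all $t$ and $M$, the payoff
\[
\bs u_1=t\bs a,\qquad \bs u_k=-M\bs1\quad(1<k<K),\qquad\bs u_K=\bs0.
\]
Letting $M\to\infty$ and using dominated convergence gives $\Pi(0,S(a_1t),\ldots,S(a_Jt))=0$ for all $t$. This contradicts Assumption \ref{as:shock}.

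Hence $\Pi(\beta,\bs V(\beta,\bs U))$ is a nonzero analytic function, and its zero set is null. There are countably many such $\Pi$. Any algebraic relation among the entries of $\bs V$ over $\K_0(\beta)$ yields one of them after denominators are cleared. \qed

\subsection{Proof of Proposition \ref{prop:rank}}

Call a vector or array \emph{free} if its entries are algebraically independent over $\K$. The image of a free vector under a surjective linear map with entries in $\K$ is free, and a free matrix has full rank. We also use the following fact:
\begin{equation}\label{eq:count}
\text{if $\bs w$ is free and $\bs M\bs w=\bs b$, then }\rk(\bs M)\le\tau(\bs M,\bs b).
\end{equation}
To see this, let $\bs w$ have $N$ entries. The equation expresses $\rk(\bs M)$ of them rationally in terms of $(\bs M,\bs b)$ and the other entries. Thus $N=\tau(\bs w)\le\tau(\bs M,\bs b)+N-\rk(\bs M)$.

(a) The eigenvalues of $\overline{\bs F}_K$ are among those of $\bs F_K$, so $\bs I-\beta\overline{\bs F}_K$ is invertible, and likewise for the alternative. Let $\bs\delta_k=\overline{\bs u}_k-\overline{\bs u}_k'$. Reduce \eqref{eq:equiv} modulo $\mathcal W$, solve the $K$th equation for $\overline{\bs V}'$, and substitute into the others to obtain
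\[
(\bs G_k-\bs G_k')(\bs I-\beta\overline{\bs F}_K)\overline{\bs V}=\bs\delta_k-\bs G_k'\bs\delta_K,\qquad k<K.
\]
The vector $(\bs I-\beta\overline{\bs F}_K)\overline{\bs V}$ is free, so \eqref{eq:count} gives the result.

(b) Let $\bs T=\beta\overline{\bs Q}$ and $\bs T'=\beta'\overline{\bs Q}'$. The entries of $\bs P_k$ and $\bs Q$ are sums of entries of $\bs F_k$ and so lie in $\K$. By (a), it suffices to show that $\rk(\bs G-\bs G')\ge m\rk(\bs T-\bs T')$. Since $\bs G_k=\bs I-((\bs P_k-\bs P_K)\otimes\bs T)(\bs I-\bs P_K\otimes\bs T)^{-1}$, we have
\begin{equation}\label{eq:GG}
(\bs G'-\bs G)(\bs I-\bs P_K\otimes\bs T)=(\bs C\otimes\bs I)(\bs I-\bs P_K\otimes\bs T')^{-1}\big(\bs I\otimes(\bs T-\bs T')\big).
\end{equation}
Let $\bs C_0$ consist of $m$ independent rows of $\bs C$. For each eigenvalue $\lambda$ of $\bs T'$, $\det(\bs C_0(\bs I-\lambda\bs P_K)^{-1}\bs Z)$ is a nonzero polynomial in the $L\times m$ matrix $\bs Z$. Choose $\bs Z$ at which none of these polynomials vanishes. Triangularizing $\bs T'$ shows that
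\[
\bs\Gamma\coloneqq(\bs C_0\otimes\bs I)(\bs I-\bs P_K\otimes\bs T')^{-1}(\bs Z\otimes\bs I)
\]
is nonsingular. Keeping the rows of \eqref{eq:GG} that correspond to $\bs C_0$ and multiplying on the right by $\bs Z\otimes\bs I$ gives $\bs\Gamma(\bs I_m\otimes(\bs T-\bs T'))$. This matrix has rank $m\rk(\bs T-\bs T')$. \qed

\subsection{Proof of Proposition \ref{prop:main}}

Let $\bs A_i$ be the $\nu_i\times\nu_i$ matrix induced by $\bs Q_i$ on $\R^{n_i}/\bs1$. It is nonsingular and has entries in $\K$. Write $\bs A=\bigotimes_i\bs A_i$ and $\bs A_{-i}=\bigotimes_{j\ne i}\bs A_j$. We reorder Kronecker factors when convenient.

\emph{Step 1: the matrices $\bs A_i$ are identified up to scale.} Let $\mathcal W_z$ be spanned by the functions that omit at least one shifter. The quotient is $\bigotimes_i(\R^{n_i}/\bs1)$, on which $\overline{\bs Q}=\bs A$ and $\overline{\bs U}=\overline{\bs U}'=\bs0$. The matrix $\bs X\coloneqq\beta'\bs A'(\beta\bs A)^{-1}$ is a Kronecker product $\bigotimes_i\bs X_i$, and \eqref{eq:rank} gives
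\begin{equation}\label{eq:X}
m\rk(\bs I-\bs X)\le\tau(\bs X).
\end{equation}
Define $r_i\coloneqq\min_{\xi\in\mathbb C}\rk(\bs X_i-\xi\bs I)$ and $r\coloneqq\max_ir_i$, and suppose $r\ge1$.

Choose $i$ with $r_i=r$ and triangularize $\bigotimes_{j\ne i}\bs X_j$. This makes $\bs I-\bs X$ block triangular with at least $g$ diagonal blocks of the form $\bs I-\xi\bs X_i$, each of rank at least $r$. Hence $\rk(\bs I-\bs X)\ge rg$.

A $\nu_j\times\nu_j$ matrix of rank $r_j$ is determined rationally by the $r_j(2\nu_j-r_j)$ entries in the rows and columns through a nonsingular $r_j\times r_j$ submatrix. Thus $\bs X_j$ is determined by $1+r_j(2\nu_j-r_j)$ numbers, and a nonzero $\bs X_j$ is determined up to scale by one fewer. Collecting the scales in a single factor gives
\[
\tau(\bs X)\le1+\sum_jr_j(2\nu_j-r_j)\le1+r(2\nu_+-d)<2r\nu_+\le mrg ,
\]
a bound that is trivial if $\bs X=\bs 0$. This contradicts \eqref{eq:X}.

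Therefore $r=0$ and $\bs X=c\bs I$. If $c\ne1$, then \eqref{eq:X} gives $mg\le1$, contrary to \eqref{eq:size}. So $\beta'\bs A'=\beta\bs A\neq\bs0$. It follows that $\bs A_i'=t_i\bs A_i$ for nonzero scalars with $\beta'\prod_it_i=\beta$.

\emph{Step 2: the matrices $\bs Q_i$ and $\beta$ are identified.} Fix $i$. The matrix $t_i^{-1}\bs Q_i'-\bs Q_i$ induces the zero map on $\R^{n_i}/\bs1$, so it equals $\bs1\bs\mu_i\t$ for some $\bs\mu_i\in\R^{n_i}$. Now let $\mathcal W_z$ be spanned by the functions that omit at least one shifter other than $z_i$. The quotient is $\R^{n_i}\otimes\bigotimes_{j\ne i}(\R^{n_j}/\bs1)$. By Assumption \ref{as:indep}(b), again $\overline{\bs U}=\overline{\bs U}'=\bs0$. Moreover,
\[
\beta'\overline{\bs Q}'-\beta\overline{\bs Q}=\beta\,(\bs1\bs\mu_i\t)\otimes\bs A_{-i}.
\]
If $\bs\mu_i\ne\bs0$, then \eqref{eq:rank} gives $mg\le n_i<2\nu_+$, contrary to \eqref{eq:size}. Hence $\bs Q_i'=t_i\bs Q_i$, and row sums give $t_i=1$. This holds for all $i$, so $\beta'=\beta$.

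Finally, if $\bs u_K'=\bs u_K$, the $K$th equation in \eqref{eq:equiv} gives $\bs V'=\bs V$, and the others give $\bs U'=\bs U$. \qed

\subsection{Proof of Corollary \ref{cor:jac}}

As in the proof of Lemma \ref{lem:regular}, the CCPs are analytic on the convex parameter space. Their Jacobian thus attains its maximal rank on an open set with a null complement. If that rank were deficient, the constant rank theorem would give, for every point of this set, a different parameter value with the same CCPs. By Lemma \ref{lem:regular}, the set contains a point at which all $\bs Q_i$ are nonsingular and $(\beta,\bs U)$ is regular. This contradicts Proposition \ref{prop:main}. \qed

\subsection{Proof of Proposition \ref{prop:fail}}

(a) Let $t=\beta/\beta'$ and replace $\bs Q_i$ with $t\bs Q_i+(1-t)\bs1\bs\mu\t$ for a probability vector $\bs\mu$. Then $\bs e_k\coloneqq(\beta'\bs F_k'-\beta\bs F_k)\bs V$ does not depend on $z_i$. Each $\bs F_k'$ preserves the space of functions that do not depend on $z_i$, so $\bs h\coloneqq(\bs I-\beta'\bs F_K')^{-1}\bs e_K$ lies in that space. The choices $\bs V'=\bs V+\bs h$ and $\bs u_k'=\bs u_k+(\bs I-\beta'\bs F_k')\bs h-\bs e_k$ satisfy \eqref{eq:equiv} and have the stated properties.

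(b) Fixing $y$ and the other shifters and letting $z_i$ vary splits $\bs V$ into $L\prod_{j\ne i}n_j$ vectors in $\R^{n_i}$. Some $\bs\mu\ne\bs0$ is orthogonal to all of them and to $\bs1$. For small $\epsilon$, the matrix $\bs Q_i+\epsilon\bs1\bs\mu\t$ is stochastic, and substituting it for $\bs Q_i$ leaves every $\bs F_k\bs V$ unchanged. \qed

\subsection{Proof of Proposition \ref{prop:all}}

We keep the notation $\bs A_i$, $\bs A$, and $\bs A_{-i}$, but now set $\bs X_i\coloneqq\bs A_i'\bs A_i^{-1}$ and $\bs X\coloneqq\bigotimes_i\bs X_i$. Let $N=\prod_i\nu_i$. The matrices $\beta\bs C$ and $\beta'\bs C'$ annihilate $\bs1$, so they define maps $\bs D$ and $\bs D'$ from $\R^L/\bs1\cong\R^m$ to $\R^{L(K-1)}$. The map $\bs D$ is injective. Let $\bs B$ and $\bs B'$ be the maps induced on $\R^L/\bs1$ by $\beta\bs P_K$ and $\beta'\bs P_K'$.

\emph{Step 1: elimination of $\bs V'$.} Let $\bs v$ and $\bs v'$ be the images of $\bs V$ and $\bs V'$ in $(\R^L/\bs1)\otimes\bigotimes_i(\R^{n_i}/\bs1)$. Differencing \eqref{eq:equiv} in every shifter removes the payoffs. The differences across actions and the $K$th equation then give, respectively,
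\begin{align}
(\bs D\otimes\bs A)\bs v&=(\bs D'\otimes\bs A')\bs v',\label{eq:a}\\
\bs v-(\bs B\otimes\bs A)\bs v&=\bs v'-(\bs B'\otimes\bs A')\bs v'.\label{eq:b}
\end{align}
The array $\bs w\coloneqq(\bs I\otimes\bs A)\bs v$ is free. Viewed as an $m\times N$ matrix with rows $\bs w_1,\ldots,\bs w_m$, it has rank $m$. In matrix form, the left side of \eqref{eq:a} therefore has the range of $\bs D$ as its column space, while the columns of the right side lie in the range of $\bs D'$. Hence $\bs D'$ is injective and $\bs D=\bs D'\bs H$ for a nonsingular $m\times m$ matrix $\bs H$. Equation \eqref{eq:a} becomes
\begin{equation}\label{eq:c}
(\bs I\otimes\bs A')\bs v'=(\bs H\otimes\bs I)\bs w.
\end{equation}
With $\bs E\coloneqq\bs B'\bs H-\bs B$, equation \eqref{eq:b} gives $\bs v'=\bs v+(\bs E\otimes\bs I)\bs w$. Substituting this into \eqref{eq:c} yields, for $a=1,\ldots,m$,
\[
\sum_{b=1}^m\bs R_{ab}\bs w_b=\bs0,\qquad \bs R_{ab}\coloneqq H_{ab}\bs I-\bs X(\delta_{ab}\bs I+E_{ab}\bs A),
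\]
where $\delta_{ab}$ is the Kronecker delta. The $a$th equation involves $2m$ entries of $\bs H$ and $\bs E$, so \eqref{eq:count} implies
\begin{equation}\label{eq:R}
\rk(\bs R_{ab})\le2m+\tau(\bs X)\qquad\text{for all }a,b.
\end{equation}
By \eqref{eq:c}, $\bs w_1$ lies in the range of $\bs A'=\bigotimes_i\bs A_i'$. Arranged as a $\nu_i\times(N/\nu_i)$ matrix, the free array $\bs w_1$ has rank $\nu_i$, because $N/\nu_i\ge g>\nu_i$. Hence every $\bs A_i'$, and so every $\bs X_i$, is nonsingular.

\emph{Step 2: the eigenvectors agree.} Write $\bs A_i$ and $\bs X_i$ in an eigenbasis of $\bs A_i$. The basis can be chosen algebraic over $\K$, so this changes neither ranks nor $\tau$. Rows and columns of $\bs A$ are now indexed by $d$-tuples. A \emph{line in direction $j$} is the set of $\nu_j\ge2$ tuples obtained by varying the $j$th coordinate alone. The diagonal entries of $\bs A$ are distinct along every line. Therefore,
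\begin{equation}\label{eq:half}
\parbox{0.85\textwidth}{if $(c_0,c_1)\ne(0,0)$, at least half of the diagonal entries of $c_0\bs I+c_1\bs A$ on each line are nonzero.}
\end{equation}

Let $o_i\geq 0$ be the largest size of a nonsingular submatrix $\bs X_i[\mathcal I,\mathcal J]$ whose row set $\mathcal I$ and column set $\mathcal J$ are disjoint. If $p\ne q$ both lie outside $\mathcal I\cup\mathcal J$, then $\bs X_i[\mathcal I\cup\{p\},\mathcal J\cup\{q\}]$ is singular. This determines the $(p,q)$ entry rationally from the rows in $\mathcal I$ and the columns in $\mathcal J$. Thus $\bs X_i$ is determined by its diagonal and by the $2o_i$ rows and $2o_i$ columns indexed by $\mathcal I\cup\mathcal J$. With $o\coloneqq\max_io_i$, we obtain $\tau(\bs X)\le(4o+1)\nu_+$.

Suppose $o\ge1$, and choose $i$ with $o_i=o$. Take the submatrix of $\bs R_{11}$ whose rows have $i$th coordinate in $\mathcal I$ and whose columns have $i$th coordinate in $\mathcal J$. The term $H_{11}\bs I$ does not contribute to it. Up to sign, it is the nonsingular matrix $\bs X_i[\mathcal I,\mathcal J]\otimes\bigotimes_{j\ne i}\bs X_j$ times the part of the diagonal matrix $\bs I+E_{11}\bs A$ indexed by these columns. There are at least $og$ such columns, and they form a union of lines in any direction $j\ne i$. By \eqref{eq:half} and \eqref{eq:R},
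\[
og/2\le2m+(4o+1)\nu_+\le o\,(2m+5\nu_+),
\]
contrary to \eqref{eq:size2}. So $o=0$, and every $\bs X_i$ is diagonal. Every $\bs R_{ab}$ is then diagonal too, and
\begin{equation}\label{eq:small}
\rk(\bs R_{ab})\le2m+\nu_+<g/2.
\end{equation}

\emph{Step 3: $\bs X$ and $\bs H$ are scalar and $\bs E=\bs0$.} Suppose $E_{aa}\ne0$. Fix coordinates $3,\ldots,d$ and two values of the second coordinate. Each value of the first coordinate then indexes a pair of diagonal entries of $\bs R_{aa}$. We claim that at most one of these pairs is $(0,0)$.

Suppose that two pairs vanish. Let $\lambda_1\ne\lambda_2$ and $\omega_1\ne\omega_2$ be the corresponding eigenvalues of $\bs A_1$ and $\bs A_2$. Let $e\ne0$ be $E_{aa}$ times the product of the eigenvalues at the fixed coordinates. Each entry of the $2\times2$ array $[1+e\lambda_p\omega_q]$ equals $H_{aa}$ divided by the corresponding diagonal entry of $\bs X$. Since $\bs X$ is a Kronecker product, the array has rank at most one. But its determinant is $e(\lambda_1-\lambda_2)(\omega_1-\omega_2)\ne0$. This proves the claim.

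It follows that $\rk(\bs R_{aa})\ge(\nu_1-1)\prod_{j\ge3}\nu_j\ge g/2$, contrary to \eqref{eq:small}. Hence $E_{aa}=0$ and $\bs R_{aa}=H_{aa}\bs I-\bs X$. If some $\bs X_i$ had two different diagonal entries, $\bs R_{aa}$ would have a nonzero entry on each line in direction $i$, and there are at least $g$ such lines. Thus $\bs X=c\bs I$ with $c\ne0$, and \eqref{eq:small} gives $H_{aa}=c$. For $a\ne b$ we have $\bs R_{ab}=H_{ab}\bs I-cE_{ab}\bs A$, so \eqref{eq:half} and \eqref{eq:small} give $H_{ab}=E_{ab}=0$. We conclude that
\begin{equation}\label{eq:scale}
c\bs D'=\bs D,\qquad c\bs B'=\bs B,\qquad\bs A_i'=t_i\bs A_i\ \text{ with }\ \prod_it_i=c.
\end{equation}

\emph{Step 4: the scales equal one.} Return to rational bases and fix $i$. By \eqref{eq:scale}, $t_i^{-1}\bs Q_i'=\bs Q_i+\bs1\bs\mu_i\t$ for some $\bs\mu_i$. Redefine $\bs v$ and $\bs v'$ using $\R^{n_i}$ in place of $\R^{n_i}/\bs1$. The payoffs still drop out by Assumption \ref{as:indep}(b). So \eqref{eq:a} and \eqref{eq:b} hold with $\bs A$ replaced by $\bs M\coloneqq\bs Q_i\otimes\bs A_{-i}$ and $\bs A'$ replaced by $c\bs M'$, where $\bs M'\coloneqq(\bs Q_i+\bs1\bs\mu_i\t)\otimes\bs A_{-i}$.

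By \eqref{eq:scale} and the injectivity of $\bs D$, the first equation gives $(\bs I\otimes\bs M)\bs v=(\bs I\otimes\bs M')\bs v'$. The second then gives $\bs v'=\bs v$. Hence $(\bs I\otimes(\bs M'-\bs M))\bs v=\bs0$. Because $\bs A_{-i}$ is nonsingular, $\bs\mu_i\t$ annihilates $\bs v$ arranged as an $n_i\times(mN/\nu_i)$ matrix. This matrix is free and has at least $g\ge n_i$ columns, so $\bs\mu_i=\bs0$. Row sums give $t_i=1$ and $\bs Q_i'=\bs Q_i$.

This holds for all $i$, so $c=1$. Now $\bs B'=\bs B$ means that $\beta'\bs P_K'-\beta\bs P_K=\bs1\bs\mu\t$ for some $\bs\mu$, and $\bs D'=\bs D$ extends this to all $k$. This is \eqref{eq:reset}.

\emph{Step 5: the converse and the payoffs.} Suppose \eqref{eq:reset} holds, and define $\bs h\coloneqq(\bs I-\beta'\bs Q)^{-1}(\bs\mu\t\otimes\bs Q)\bs V$ and $\bs V'\coloneqq\bs V+\bs1\otimes\bs h$. For every $k$,
\[
\beta'(\bs P_k'\otimes\bs Q)\bs V'=\beta\bs F_k\bs V+\bs1\otimes\big[(\bs\mu\t\otimes\bs Q)\bs V+\beta'\bs Q\bs h\big]=\beta\bs F_k\bs V+\bs1\otimes\bs h .
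\]
So \eqref{eq:equiv} holds with $\bs U'=\bs U$. Finally, two equivalent structures with the same discount factor, beliefs, and $\bs u_K$ have the same payoffs, as shown at the end of the proof of Proposition \ref{prop:main}. Hence $\bs u_K'=\bs u_K$ implies $\bs U'=\bs U$. \qed

\subsection{Proof of Corollary \ref{cor:set}}

Row sums in \eqref{eq:reset} give $\beta'=\beta+\bs\mu\t\bs1$. The right side of \eqref{eq:reset} is nonnegative for all $k$ if and only if $\mu(\tilde y)\ge-\beta\min_{k,y}P_k(y,\tilde y)$ for every $\tilde y$. The attainable values of $\beta'$ are thus exactly those in $[\beta(1-\alpha),1)$. If $\alpha=\alpha'=0$, taking the minimum over $(k,y)$ in each column of \eqref{eq:reset} gives $\bs\mu=\bs0$. \qed

\subsection{Proof of Proposition \ref{prop:free}}

Let $\mathcal W_z$ consist of the constants, and put $\nu=n-1$ and $r=\rk(\beta\overline{\bs Q}-\beta'\overline{\bs Q}')$. The vector $\overline{\bs U}-\overline{\bs U}'$ is determined by $K\nu$ numbers, and $\beta'\overline{\bs Q}'$ is determined over $\K$ by $r(2\nu-r)$ numbers. If $r\ge1$, \eqref{eq:rank} gives
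\[
mr\le r(2\nu-r)+K\nu<r(K+2)\nu,
\]
a contradiction. So $r=0$, which means that $\beta'\bs Q'-\beta\bs Q=\bs1\bs\mu\t$. Conversely, given such a pair $(\beta',\bs Q')$, \eqref{eq:equiv} holds with $\bs V'=\bs V$ and $\bs u_k'=\bs u_k-(\bs P_k\otimes\bs1\bs\mu\t)\bs V$. The last term depends only on $y$. \qed

\subsection{Proof of Proposition \ref{prop:local}}

With $\mathcal W=\{\bs0\}$, \eqref{eq:rank} gives $m\rk(\beta\bs Q-\beta'\bs Q')\le1+dn^{2s}+\dim\mathcal U$. Suppose that $\beta\bs Q-\beta'\bs Q'$ has a nonzero entry, at $(\bs z^\circ,\tilde{\bs z}^\circ)$.

Join two shifters by an edge if they belong to a common set $N_l$ or $N_l'$. This graph has at most $ds(s-1)$ edges, so its average degree is at most $2s(s-1)$. By Tur\'an's theorem, it has an independent set $\mathcal I$ of size at least $d/(2s(s-1)+1)\ge d/(2s^2)$.

Fix the coordinates outside $\mathcal I$ at their values in $(\bs z^\circ,\tilde{\bs z}^\circ)$. Each factor $f_l$ or $f_l'$ involves at most one shifter in $\mathcal I$. The resulting nonzero submatrix of $\beta\bs Q-\beta'\bs Q'$ therefore has the form
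\[
\bs\Delta=\bigotimes_{i\in\mathcal I}\bs M_i-\bigotimes_{i\in\mathcal I}\bs M_i' .
\]
Each $\bs M_i$ is nonsingular, because a slice of $\bs Q$ is a multiple of it.

If every $\bs M_i'$ is a multiple of $\bs M_i$, then $\bs\Delta$ is a nonzero multiple of $\bigotimes_i\bs M_i$ and has rank $n^{|\mathcal I|}$. Otherwise, $\bs M_i$ and $\bs M_i'$ are linearly independent for some $i$. There are then two positions at which their entries form linearly independent pairs. The two blocks of $\bs\Delta$ at these positions have $\bigotimes_{j\in\mathcal I\setminus\{i\}}\bs M_j$ in their linear span, so $2\rk(\bs\Delta)\ge n^{|\mathcal I|-1}$.

In both cases $2\rk(\beta\bs Q-\beta'\bs Q')\ge n^{d/(2s^2)-1}$, which contradicts the size condition. Hence $\beta'\bs Q'=\beta\bs Q$, and row sums give $\beta'=\beta$ and $\bs Q'=\bs Q$. \qed

\end{document}
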